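\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\REG}{\textnormal{REG}}
\newcommand{\Coll}{\textnormal{Coll}}
\newcommand{\DC}{\textnormal{DC}}
\newcommand{\DCout}{\textnormal{DC-out}}
\newcommand{\SInd}{\textnormal{SInd}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Part}{\textnormal{Part}}
\newcommand{\WPHP}{\textnormal{WPHP}}
\newcommand{\Th}{\textnormal{Th}}
\newcommand{\Comp}{\textnormal{Comp}}
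\newcommand{\Sent}{\textnormal{Sent}}
\newcommand{\LPA}{\mathscr{L}_{\PA}}
\newcommand{\LT}{\mathscr{L}_{T}}
\newcommand{\dpt}{\textnormal{dp}}
\newcommand{\hgt}{\textnormal{ht}}
\newcommand{\sh}{\textnormal{sh}}
\newcommand{\tp}{\textnormal{tp}}
\newcommand{\sgn}{\textnormal{sgn}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\set}[2]{\lbrace #1 \mid #2 \rbrace}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}

\title{The two sides of the Tarski boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Many unrelated principles, when added to the compositional truth theory $\CT^-$, have turned out to be either conservative over Peano Arithmetic or equivalent to bounded induction for the truth predicate, $\CT_0$. We prove a general dichotomy of this kind. Modulo true $\Pi_2$ sentences, \emph{every} set of principles of finite combinatorics, applied to the truth values of sentences, has exactly the arithmetical strength of $\PA$ or exactly that of $\CT_0$. We then locate the boundary, with no additional sentences, for the principle ``among any $n$ sentences, at least $n/w(n)$ have the same truth value.'' If $w$ tends to infinity, however slowly, it is conservative, even together with full collection. If $w$ is a constant $\geq 3$, it has the arithmetical strength of $\CT_0$, but does not imply $\CT_0$. The method also gives $\kappa$-like models of $\CT^-$ for all uncountable $\kappa$, which answers a question of Wcisło.
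\end{abstract}

\section{Introduction}

An axiomatic theory of truth consists of a base theory, for us Peano Arithmetic ($\PA$), and of axioms for a new predicate $T$, read as ``is a true arithmetical sentence.'' The basic example is $\CT^-$, in which $T$ obeys Tarski's compositional clauses but may not occur in the induction scheme. Kotlarski, Krajewski, and Lachlan \cite{kkl} proved that $\CT^-$ is conservative over $\PA$. Adding induction for bounded formulae containing $T$ gives the theory $\CT_0$, which proves the consistency of $\PA$ and much more \cite{notes}. The line separating the conservative extensions of $\CT^-$ from the others is known, after Enayat, as the Tarski boundary.

The study of this boundary has revealed an unexpected regularity. Closure of truth under propositional proofs \cite{cies}, global reflection \cite{lelyk}, and disjunctive correctness \cite{ep} all axiomatise $\CT_0$ over $\CT^-$. Cieśliński, Łełyk, and Wcisło \cite{clw} added to this list sequential induction and the principle that every true disjunction has a true disjunct. Very recently, Cieśliński \cite{ps} added the principle that all propositional tautologies are true. On the conservative side we find internal induction \cite{kkl}, the other half of disjunctive correctness \cite{clw}, and the full collection scheme \cite{coll}. These results led the authors of \cite{clw} to describe $\CT_0$ as apparently the minimal natural nonconservative theory. The evidence, however, has been a list of cases, each settled by its own argument.

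Any general theorem must restrict the class of principles, since intermediate theories can be manufactured by declaring chosen sentences true (compare \cite{el}). Commenting on the same regularity, Wcisło \cite{coll} distinguishes purely truth-theoretic principles from general principles of arithmetic applied to $T$. In this article, we prove a dichotomy for all bounded principles of the second kind. Take any true statements, written with bounded quantifiers, about an arbitrary finite set of numbers. They may be forms of induction, pigeonhole or counting principles, or Ramsey theorems with any computable bounds. Postulate them for the sets $\set{i<n}{T\phi_i}$, where $\phi_0,\ldots,\phi_{n-1}$ are sentences. We show in Theorem \ref{th_dichotomy} that exactly one of two things happens. Either the resulting theory is conservative over $\PA$ with the true $\Pi_1$ sentences, or, with the help of one true $\Pi_2$ sentence, it defines a predicate satisfying $\CT_0$. Some allowance for true sentences is unavoidable. It has a similar role in the work of Montalbán and Walsh on the consistency operator \cite{mw}.

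The proof rests on an object which has nothing to do with truth. We call it a compression: it is an endomorphism of the pairing function whose range is bounded. A compression turns a partial inductive truth predicate into a full one. Conversely, a model of $\CT^-$ which does not define a predicate satisfying $\CT_0$ must define a compression. The side on which a principle falls thus depends only on whether it is compatible with a compression.

This also lets us find the boundary in concrete cases, over $\PA$ itself. Full induction says that $[0,n)$ splits into two coded blocks on each of which a given formula has a constant truth value. We show that if $w(n)$ blocks are allowed, where $w$ tends to infinity arbitrarily slowly, the scheme becomes conservative. It remains so together with full collection, so we obtain a strengthening of the conservativity theorem of \cite{coll}, with a short proof. In the other direction, suppose only that every finite list of sentences has a coded one per cent whose members agree in truth value. This already gives all arithmetical consequences of $\CT_0$. Unlike the principles listed above, it is not another axiomatisation of $\CT_0$.

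Finally, our construction of truth predicates is not confined to countable models. We show that an $\omega_1$-like model carries a compositional truth predicate iff it carries a partial inductive one, and we obtain the $\kappa$-like models of $\CT^-$ asked for in \cite{coll}.

\section{Preliminaries} \label{sec_prelim}

The language of $\PA$ is $\LPA=\{0,S,+,\times\}$, with the logical symbols $\neg,\vee,\wedge,\exists,\forall$. By $\LT$ we mean its extension with a unary predicate $T$. For coding and for models of arithmetic, we refer to \cite{kaye} and \cite{ks}. The notation particular to this article is listed in the appendix.

\begin{convention} \
\begin{itemize}
\item Syntactic objects are identified with their codes. We write $\Sent$ for the set of arithmetical sentences, $\num{x}$ for the numeral of $x$, and $t^{\circ}$ for the value of a closed term $t$.
\item The depth $\dpt(\phi)$ of an atomic formula is $0$. The depth of any other formula is one more than the largest depth of its direct subformulae.
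\item A set, sequence or function is \df{coded} in a model if it is finite in the sense of that model. Sets are coded in binary. Their cardinalities are computed in the model.
\item Definitions in models may use parameters, unless we say otherwise.
\item $\Th_n$ is the set of all $\Pi_n$ sentences true in $\mathbb{N}$.
\end{itemize}
\end{convention}

It is convenient to express the compositional clauses with an operator. For a set $X$, let $\Gamma(X)$ consist of the following sentences:
\begin{itemize}
\item $s=t$, where $s^{\circ}=t^{\circ}$;
\item $\neg\phi$, where $\phi\notin X$;
\item $\phi\vee\psi$, where $\phi\in X$ or $\psi\in X$, and $\phi\wedge\psi$, where both are in $X$;
\item $\exists v\phi$, where $\phi(\num{x})\in X$ for some $x$, and $\forall v\phi$, where $\phi(\num{x})\in X$ for all $x$.
\end{itemize}

\begin{definition}
The theory $\CT^-$ extends $\PA$ with the axiom $T=\Gamma(T)$ and the \df{regularity axiom} $\REG$. The latter states that $T\phi(\bar{s})\equiv T\phi(\bar{t})$ whenever $\bar{s},\bar{t}$ are sequences of closed terms with the same values. The theory $\CT_0$ extends $\CT^-$ with induction for the bounded formulae of $\LT$.
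\end{definition}

These are the same theories as in \cite{clw}. Fix a variable $v$. If $(M,T)\models\CT^-$ and $\alpha\in M$ is a formula with no free variables other than $v$, let
\[
[\alpha]=\set{x\in M}{T\alpha(\num{x})}.
\]
Sets of this form are called \df{internal}. \df{Internal induction}, $\INT$, says that an internal set which contains $0$ and is closed under successor contains every number. By $\Coll$ we mean the collection scheme for all formulae of $\LT$. \df{Disjunctive correctness}, $\DC$, says that the disjunction of a coded sequence of sentences, bracketed to the left, is true iff some disjunct is true. Its left-to-right half is $\DCout$.

\begin{theorem}[\cite{notes}, \cite{lelyk}] \label{th_ct0}
A model $(M,T)\models\CT^-$ satisfies $\CT_0$ iff $T\cap[0,n)$ is coded for every $n\in M$. The theory $\CT_0$ proves $\DC$ and the uniform reflection scheme for $\PA$.
\end{theorem}

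Let $\Comp(j,X)$ say that $X$ and $\Gamma(X)$ contain the same sentences of depth less than $j$. An \df{inductive truth class of depth $d$} in $M$ is a set $S\subseteq M$ such that $(M,S)$ satisfies full induction and $\Comp(d,S)$. \emph{We always require $d$ to be nonstandard.}

\begin{lemma} \label{lem_comp}
Let $M\models\PA$, $j\in M$, and $X,Y\subseteq M$.
\begin{itemize}
\item[(a)] $\Comp(j,X)$ implies $\Comp(j+1,\Gamma(X))$.
\item[(b)] Suppose that $(M,X,Y)$ satisfies full induction, $\Comp(j,X)$, and $\Comp(j,Y)$. Then $X$ and $Y$ contain the same sentences of depth $<j$, and they satisfy $\REG$ for formulae of depth $<j$.
\end{itemize}
\end{lemma}
\begin{proof}
Whether a sentence of depth $\leq j$ is in $\Gamma(Z)$ depends only on the sentences of depth $<j$ in $Z$. Applying this to $Z=X$ and $Z=\Gamma(X)$, we obtain (a). Both claims in (b) follow by induction on depth in $(M,X,Y)$.
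\end{proof}

We need the following facts about inductive truth classes. The first is classical, see \cite[Chapter 15]{kaye}. The second is due to Łełyk and Wcisło \cite{weak}; see also \cite{kw}.\footnote{It is stated there for a fully inductive predicate $U$ satisfying the uniform Tarski biconditionals for standard formulae. To obtain our version, let $\tau_k$ be the natural arithmetical definition of $\Gamma^k(\emptyset)$ and let $S_k=\set{\phi}{U(\tau_k(\num{\phi}))}$. Then $\Comp(k,S_k)$ holds for all standard $k$, and overspill applies.}

\begin{theorem} \label{th_partial} \
\begin{itemize}
\item[(a)] Every model of $\PA$ has an elementary extension with an inductive truth class. A model with an inductive truth class is recursively saturated, and for countable models the converse holds.
\item[(b)] If $(M,T)\models\CT^-$ and $M$ is nonstandard, then $M$ has an inductive truth class.
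\end{itemize}
\end{theorem}

We also use four standard results on models of arithmetic, which can be found in \cite{kaye} and \cite{ks}.

\begin{theorem} \label{th_classical}
Let $M\models\PA$ and let $(M,S)$ satisfy full induction.
\begin{itemize}
\item[(a)] \textnormal{(Gaifman)} If $M\subseteq N\models\PA$, then $M\preceq\set{x\in N}{x\leq a\textnormal{ for some }a\in M}$.
\item[(b)] \textnormal{(Kotlarski, Schmerl)} If $M\preceq M'$ and $M$ is cofinal in $M'$, then $(M,S)\preceq(M',S')$ for some $S'$.
\item[(c)] \textnormal{(MacDowell--Specker, iterated)} For every cardinal $\kappa>|M|$, the structure $(M,S)$ has an elementary end extension which is $\kappa$-like, that is, has size $\kappa$ while all its proper initial segments are smaller.
\item[(d)] \textnormal{(Barwise--Schlipf, Ressayre)} If $M$ is countable and recursively saturated, then it is resplendent: a $\Sigma^1_1$ sentence with parameters from $M$ which holds in some elementary extension of $M$ holds in $M$.
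\end{itemize}
\end{theorem}

Let us now define the principles which we are going to classify.

\begin{definition} \label{def_principle}
A \df{pattern} of $T$ is a set $\set{i<n}{T\phi_i}$, where $(\phi_i)_{i<n}$ is a coded sequence of sentences.

Let $\theta(x,X)$ be a bounded formula of $\LPA$ with an additional unary predicate $X$, such that $\mathbb{N}\models\forall x\,\theta(x,A)$ for every finite set $A$. The \df{combinatorial principle} given by $\theta$ is the $\LT$-sentence
\[
\textnormal{``every pattern $X$ of $T$ satisfies $\forall x\,\theta(x,X)$.''}
\]
\end{definition}

For example, the formula
\[
0\in X\wedge\forall i<x\,(i\in X\rightarrow i+1\in X)\rightarrow x\in X
\]
gives sequential induction, $\SInd$. By \cite{clw}, $\CT^-+\SInd$ is equivalent to $\CT_0$.

The definition is wider than it may look. The variable $x$ can code tuples and computations. Hence $\theta$ may refer to arbitrary computable functions and relations, and may quantify over coded subsets of an interval. Moreover, the scheme which asserts $\forall x\,\theta(x,X)$ for all bounded sets $X$ defined by bounded formulae of $\LT$ is equivalent to a set of combinatorial principles. Indeed, in each instance we can replace $T$ with a set variable. The resulting principle implies the instance, because the sets $T\cap[0,b)$ are patterns. It follows from the scheme, because patterns have bounded definitions.

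\section{Compressions and truth predicates} \label{sec_compress}

We treat numbers as binary trees. Let
\[
x*y=1+\frac{(x+y)(x+y+1)}{2}+x.
\]
Every nonzero number can be written uniquely as $x*y$, and it is larger than its \df{components} $x$ and $y$. Define the \df{height} by $\hgt(0)=0$ and $\hgt(x*y)=1+\max(\hgt(x),\hgt(y))$. Provably in $\PA$, we have $\hgt(x)\leq x$, and there are finitely many numbers of height at most any given $j$.

\begin{definition}
Let $M\models\PA$. An \df{endomorphism} of $M$ is an arbitrary function $P\colon M\to M$ such that for all $x,y$,
\[
P(x*y)=P(x)*P(y).
\]
It is a \df{compression below $c$} if all its values are less than $c$, and a \df{compression} if this holds for some $c\in M$. A \df{$P$-pattern} is a set
\[
\set{i<n}{P(t_i)\in y_i},
\]
where $(t_i)_{i<n}$ is a coded sequence of numbers and $(y_i)_{i<n}$ is a coded sequence of finite sets.
\end{definition}

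Since $P(x*x)>P(x)$, the range of a compression is a bounded set with no largest element. Compressions are therefore incompatible with induction.

We first explain how they produce truth predicates. The \df{shape} of a formula is the number defined by
\begin{align*}
\sh(s=t)&=0,\\
\sh(\phi\vee\psi)=\sh(\phi\wedge\psi)&=\sh(\phi)*\sh(\psi),\\
\sh(\neg\phi)=\sh(\exists v\phi)=\sh(\forall v\phi)&=\sh(\phi)*0.
\end{align*}
The formula $\phi\res p$, the result of \df{pruning} $\phi$ along $p$, is defined by recursion in $\PA$. If $\phi$ is atomic, then $\phi\res p=\phi$. If it is not, then $\phi\res 0$ is the sentence $0=0$. In the remaining cases,
\begin{align*}
(\phi\mathbin{\Box}\psi)\res(p*q)&=(\phi\res p)\mathbin{\Box}(\psi\res q) &&\textnormal{for }\Box\in\{\vee,\wedge\},\\
(O\phi)\res(p*q)&=O(\phi\res p) &&\textnormal{for }O\in\{\neg,\exists v,\forall v\}.
\end{align*}
Straightforward inductions in $\PA$ show that $\dpt(\phi\res p)\leq\hgt(p)$ and that pruning creates no new free variables. They also show that substitution of closed terms for free variables commutes with pruning and preserves shapes.

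For an endomorphism $P$ and a set $S$, let
\[
T_{P,S}=\set{\phi\in\Sent}{\phi\res P(\sh(\phi))\in S}.
\]
The idea of copying the values of a full truth predicate from a partial one is due to Pakhomov, whose construction is used in \cite{approx} and \cite{coll}. The point of the version below is that all the noninductive information is contained in $P$.

\begin{lemma} \label{lem_pruning}
Let $P$ be an endomorphism of $M\models\PA$.
\begin{itemize}
\item[(a)] If $(M,S)\models\CT^-$, then $(M,T_{P,S})\models\CT^-$.
\item[(b)] If $S$ is an inductive truth class of depth $d$ and $P$ is a compression below $d$, then $(M,T_{P,S})\models\CT^-+\INT$. Moreover, every pattern of $T_{P,S}$ is a $P$-pattern.
\end{itemize}
\end{lemma}
\begin{proof}
For a formula $\phi$, write $\phi'=\phi\res P(\sh(\phi))$. This map fixes atomic formulae. Since $P$ is an endomorphism,
\[
(\phi\mathbin{\Box}\psi)'=\phi'\mathbin{\Box}\psi',\qquad (O\phi)'=O\phi'.
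\]
By the remarks on substitution, $\phi(\bar{s})'=\phi'(\bar{s})$ for closed terms $\bar{s}$. Therefore each compositional clause, and each instance of $\REG$, for $T_{P,S}$ and $\phi$ is the same clause for $S$ and $\phi'$. This proves (a).

In (b), we have $\dpt(\phi')<d$, so the required clauses for $S$ hold by $\Comp(d,S)$ and Lemma \ref{lem_comp}(b). An internal set has the form $\set{x}{\alpha'(\num{x})\in S}$. It is definable in $(M,S)$ with the parameter $\alpha'$, so $\INT$ holds. Finally, given a coded sequence $(\phi_i)_{i<n}$, put
\[
t_i=\sh(\phi_i),\qquad y_i=\set{p<d}{\phi_i\res p\in S}.
\]
These sequences are coded, by induction in $(M,S)$, and $\phi_i\in T_{P,S}$ iff $P(t_i)\in y_i$.
\end{proof}

We turn to the opposite direction, in which a compression is extracted from a truth predicate. We begin with a familiar closure property of internal sets.

\begin{lemma} \label{lem_closure}
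Let $\psi(x,\bar{y},X_1,\ldots,X_k)$ be a standard formula of $\LPA$ with additional unary predicates. There is a primitive recursive function which, in every model of $\CT^-$, sends numbers $\bar{a}$ and formulae $\alpha_1,\ldots,\alpha_k$ with at most $v$ free to a formula $\beta$ with at most $v$ free such that
\[
[\beta]=\set{x}{\psi(x,\bar{a},[\alpha_1],\ldots,[\alpha_k])}.
\]
\end{lemma}
\begin{proof}
We may assume that $v$ does not occur in $\psi$. Let $\psi^+$ arise from $\psi$ by replacing each subformula $t\in X_i$ with $\exists v\,(v=t\wedge\alpha_i)$, and the free variables $\bar{y}$ with the numerals of $\bar{a}$. Put $\beta=\exists x\,(x=v\wedge\psi^+)$. The equality follows from the compositional clauses by external induction on $\psi$.
\end{proof}

In particular, if $\INT$ holds, then $M$ expanded with finitely many internal sets satisfies full induction.

The next lemma is the main step. It says that an arithmetical operation on internal sets can be iterated any number of times, unless $T$ yields a compression. Formulae which inspect their predecessors and improve on them go back to Lachlan \cite{lachlan}, see also \cite{smith} and \cite{kw}, and the Yablo sequence of \cite{clw} works in a similar way. We index such formulae by trees and let each of them record a tree of its own.

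\begin{lemma} \label{lem_iteration}
Let $(M,T)\models\CT^-$. Let $G(j,X)$ be a property and $X\mapsto\Delta(X)$ an operation on sets, both defined by standard arithmetical formulae, possibly with numbers and internal sets as parameters. Suppose that:
\begin{itemize}
\item[(i)] $G(0,\emptyset)$ holds;
\item[(ii)] $G(j,X)$ implies $G(j+1,\Delta(X))$, for all $j$ and all internal $X$;
\item[(iii)] there is $b$ such that $G(j,X)$ fails for all $j\geq b$ and all internal $X$.
\end{itemize}
Then $M$ has a compression $P$ such that every $P$-pattern is a pattern of $T$.
\end{lemma}
\begin{proof}
We view a set $Y$ as the pair of sets $Y_0=\set{x}{2x\in Y}$ and $Y_1=\set{x}{2x+1\in Y}$. Call $Y$ a \emph{state with label $p$} if
\[
Y_0=\{p\}\quad\textnormal{and}\quad G(\hgt(p),Y_1).
\]
If $Y$ is a state, let $p_Y$ be its label and let $X_Y=Y_1$. Otherwise, let $p_Y=0$ and $X_Y=\emptyset$. By (i), $G(\hgt(p_Y),X_Y)$ holds in both cases.

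For sets $Y$ and $Z$, let $Y\otimes Z$ be the set $W$ such that
\[
W_0=\{p_Y*p_Z\},\qquad
W_1=\begin{cases}\Delta(X_Y)&\textnormal{if }\hgt(p_Y)\geq\hgt(p_Z),\\ \Delta(X_Z)&\textnormal{otherwise.}\end{cases}
\]
By (ii), if $Y$ and $Z$ are \emph{any} internal sets, then $Y\otimes Z$ is a state with label $p_Y*p_Z$.

The operation $\otimes$ has a standard arithmetical definition. By Lemma \ref{lem_closure} and recursion on codes of formulae, there is a function $t\mapsto\lambda_t$, definable in $M$, such that
\[
[\lambda_0]=\{0\},\qquad [\lambda_{x*y}]=[\lambda_x]\otimes[\lambda_y].
\]
Every $[\lambda_t]$ is a state. This requires no induction: for $t=0$ it follows from (i), and every other $t$ has the form $x*y$.

Let $P(t)$ be the label of $[\lambda_t]$. Then $P(x*y)=P(x)*P(y)$. By (iii), all values of $P$ have height less than $b$, so $P$ is a compression. Finally, $P(t)\in y$ is equivalent to
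\[
\exists p\,(2p\in[\lambda_t]\wedge p\in y).
\]
By Lemma \ref{lem_closure}, a function definable in $M$ assigns to $t$ and $y$ a sentence which is in $T$ iff this condition holds. Hence every $P$-pattern is a pattern of $T$.
\end{proof}

Let $T^*(\phi)$ be the following formula of $\LT$:
\[
\phi\in\Sent\wedge\exists\alpha\,\big(\Comp(\dpt(\phi)+1,[\alpha])\wedge\phi\in[\alpha]\big).
\]

\begin{proposition} \label{prop_extraction}
Let $(M,T)\models\CT^-$. Then $(M,T^*)\models\CT_0$, or $M$ has a compression $P$ such that every $P$-pattern is a pattern of $T$.
\end{proposition}
\begin{proof}
Suppose that there is no such compression. We use Lemma \ref{lem_iteration} twice.

Let $A$ be an internal set containing $0$ and closed under successor. Let $G(j,X)$ be $\forall i\leq j\ i\in A$, and let $\Delta$ be the identity. Conditions (i) and (ii) hold, so (iii) fails and $A=M$. Thus $(M,T)\models\INT$.

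Now let $G$ be $\Comp$ and let $\Delta$ be $\Gamma$. Condition (i) is trivial and (ii) is Lemma \ref{lem_comp}(a). Again (iii) fails, so for every $j$ there is an internal set $X$ with $\Comp(j,X)$. By $\INT$ and Lemma \ref{lem_comp}(b), any such $X$ agrees with $T^*$ on the sentences of depth $<j$, and satisfies $\REG$ for the formulae of depth $<j$. It follows that $(M,T^*)\models\CT^-$.

Given $n$, choose $j$ above the depths of all sentences below $n$. For $X$ as above, $T^*\cap[0,n)=X\cap\Sent\cap[0,n)$, and this set is coded by $\INT$. By Theorem \ref{th_ct0}, $(M,T^*)\models\CT_0$.
\end{proof}

\section{The dichotomy} \label{sec_dichotomy}

We can now prove our main result. The set $\Phi$ need not be finite, or even recursive.

\begin{theorem} \label{th_dichotomy}
Let $\Phi$ be a set of combinatorial principles. Exactly one of the following holds.
\begin{enumerate}
\item Every model of $\PA+\Th_1$ has an elementary extension which expands to a model of $\CT^-+\INT+\Phi$.
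\item There is a true $\Pi_2$ sentence $\sigma$ such that $\CT^-+\Phi+\sigma$ proves all axioms of $\CT_0$ with $T^*$ in place of $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Add to $\LPA$ a function symbol $P$ and a constant $c$. Let $\Theta$ be the theory with the following axioms:
\begin{itemize}
\item $\PA+\Th_2$, with no induction for formulae containing $P$;
\item $P$ is a compression below $c$;
\item every $P$-pattern $X$ satisfies $\forall x\,\theta(x,X)$, for each $\theta$ which gives a principle in $\Phi$.
\end{itemize}

\emph{Suppose that $\Theta$ is inconsistent.} Then it remains so when $\Th_2$ is replaced with a single true $\Pi_2$ sentence $\sigma$. Let $(M,T)\models\CT^-+\Phi+\sigma$. If $M$ had a compression $P$ whose $P$-patterns were all patterns of $T$, we would have a model of this inconsistent theory. By Proposition \ref{prop_extraction}, $(M,T^*)\models\CT_0$. This gives (2).

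\emph{Suppose that $\Theta$ is consistent.} Let $M\models\PA+\Th_1$. Passing to an elementary extension, we may assume that $M$ has an inductive truth class $S$ of depth $d$.

We claim that $\Theta$ is consistent with the quantifier-free diagram of $M$ and the axiom $c\leq d$. Let $\delta(d,\bar{a})$ be a finite conjunction of sentences from the diagram. For each standard $k$, the model $M$ satisfies the $\Sigma_1$ sentence
\[
\exists x>\num{k}\ \exists\bar{y}\ \delta(x,\bar{y}).
\]
Since $M\models\Th_1$, this sentence is true in $\mathbb{N}$. Hence $\forall z\,\exists x>z\,\exists\bar{y}\,\delta(x,\bar{y})$ is a true $\Pi_2$ sentence. So in any model of $\Theta$ we can interpret $d$ and $\bar{a}$ in such a way that $\delta(d,\bar{a})$ and $c\leq d$ hold. The claim follows by compactness.

We obtain $(N,P,c)\models\Theta$ with $M\subseteq N$ and $c\leq d$. Let $M'$ be the initial segment of $N$ in which $M$ is cofinal. By Theorem \ref{th_classical}(a) and (b), there is $S'$ such that
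\[
(M,S)\preceq(M',S').
\]
In particular, $S'$ is an inductive truth class of depth $d$. All values of $P$ lie below $d$, so the restriction $P'$ of $P$ to $M'$ is a compression of $M'$ below $d$. Let $T=T_{P',S'}$. By Lemma \ref{lem_pruning}(b), $(M',T)\models\CT^-+\INT$.

Let $X$ be a pattern of $T$. By the same lemma, it is a $P'$-pattern in $M'$, and hence a $P$-pattern in $N$. If $\theta$ gives a principle in $\Phi$, then $(N,X)\models\forall x\,\theta(x,X)$. As $\theta$ is bounded and $M'$ is an initial segment of $N$, the same holds in $(M',X)$. Thus $(M',T)\models\Phi$, which gives (1).

It remains to see that the two cases exclude each other. If both held, then by Theorem \ref{th_ct0} every model of $\PA+\Th_2$ would satisfy uniform $\Sigma_2$-reflection for $\PA$. This is a single sentence, so it would be provable in $\PA+\pi$ for some $\pi\in\Th_2$. Applying it to $\neg\pi$, the sound theory $\PA+\pi$ would prove its own consistency, contrary to G\"odel's theorem.
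\end{proof}

\begin{corollary} \label{cor_dichotomy}
For every set $\Phi$ of combinatorial principles, $\CT^-+\Phi+\Th_2$ has the same arithmetical consequences either as $\PA+\Th_2$ or as $\CT_0+\Th_2$.
\end{corollary}
\begin{proof}
Case (1) gives the first alternative. In case (2), $\CT^-+\Phi+\Th_2$ proves every arithmetical consequence of $\CT_0+\Th_2$. For the converse, note that in $\CT_0$ all patterns are coded, and that ``$\theta(x,A)$ holds for all $x$ and all coded $A$'' is a true $\Pi_1$ sentence. Hence $\CT_0+\Th_1\vdash\Phi$.
\end{proof}

\begin{remark}
The proof gives a criterion which mentions neither truth nor syntax: $\Phi$ falls under (1) iff some model of $\PA+\Th_2$ has a compression $P$ whose $P$-patterns obey the principles in $\Phi$.
\end{remark}

\section{Conservativeness of approximate induction} \label{sec_weak}

In this section and the next, we study a family of principles which crosses the boundary. From now on, no true sentences are added to $\PA$.

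\begin{definition}
A \df{gauge} is a $\Sigma_1$-definable function $w$ which, provably in $\PA$, is total, nondecreasing, and at least $2$. For a gauge $w$, we consider the following principles.
\begin{itemize}
\item $\Hom(w)$: for every coded sequence $(\phi_i)_{i<n}$ of sentences, there is a coded set $A\subseteq[0,n)$ with $|A|\geq n/w(n)$ such that the sentences $\phi_i$, $i\in A$, are all true or all false.
\item $\Part(w)$: for every $n$, there is a coded partition of $[0,n)$ into at most $w(n)$ blocks, on each of which $\psi(x)$ has a constant truth value.
\item $\WPHP(w)$: for every $n>0$, the formula $\psi(x,y)$ does not define an injection from $[0,n\cdot w(n))$ into $[0,n)$.
\end{itemize}
The last two are schemes, in which $\psi$ ranges over \emph{all} formulae of $\LT$, with parameters.
\end{definition}

The principle $\Hom(w)$ is combinatorial, and it follows from $\Part(w)$ by taking a largest block. The scheme $\Part(2)$ says that all bounded definable sets are coded, so it is equivalent to full induction for $\LT$. We show that any unbounded relaxation of it is conservative.

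\begin{theorem} \label{th_weak}
Let $w$ be a gauge which is unbounded on $\mathbb{N}$. Then
\[
\CT^-+\INT+\Coll+\Part(w)+\WPHP(w)
\]
is conservative over $\PA$.
\end{theorem}

The proof uses a compression whose value at $t$ depends only on $\tp(t)$, the complete $\LPA$-type of $t$ over the empty set.

\begin{lemma} \label{lem_types}
Let $M\models\PA$ be $(2^{\aleph_0})^+$-saturated and let $d\in M$ be nonstandard. Let $Z$ be the set of complete $1$-types of the theory of $M$. There are elements $p_z<d$, for $z\in Z$, such that in every $K\succeq M$ the function $t\mapsto p_{\tp(t)}$ is a compression.
\end{lemma}
\begin{proof}
If $z=\tp(x*y)$, then the types $z_0=\tp(x)$ and $z_1=\tp(y)$ depend only on $z$. It is enough to solve below $d$ the system
\begin{equation} \label{eq_system} \tag{$*$}
p_z=p_{z_0}*p_{z_1}\qquad(z\in Z,\ z\neq\tp(0)).
\end{equation}

The directed graph with the edges $z\to z_0$ and $z\to z_1$ has no cycles.\footnote{This is a special case of Ehrenfeucht's lemma, see \cite{ks}.} Indeed, a cycle would give an element $t$ and a nonempty composition $f$ of the two component maps such that $f(t)$ is defined and $\tp(f(t))=\tp(t)$. The partial function $f$ is definable without parameters, and $f(x)<x$ on its domain. Let $e(x)$ be the largest number of times that $f$ can be successively applied to $x$, as computed in $M$. Then $e(t)=e(f(t))+1$, so the formula ``$e(x)$ is even'' distinguishes $t$ from $f(t)$.

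Consequently, every finite part of \eqref{eq_system} has a solution in standard numbers. We give the value $0$ to the unknowns which are not on the left side of any of the chosen equations, and we compute the others one after another. By saturation, the whole system has a solution below $d$.
\end{proof}

The finite step above is the one familiar from the construction of Enayat and Visser \cite{ev}, carried out for types of trees in place of formulae.

\begin{proof}[Proof of Theorem \ref{th_weak}]
Every model of $\PA$ has a $(2^{\aleph_0})^+$-saturated elementary extension $M$ with an inductive truth class of some depth $d$. Choose $(p_z)_{z\in Z}$ as in Lemma \ref{lem_types}. By Theorem \ref{th_classical}(c), $M$ with its truth class has a $\kappa$-like elementary end extension $(K,S)$, where $\kappa=|M|^+$. For $t\in K$, let $P(t)=p_{\tp(t)}$, and let $T=T_{P,S}$.

By Lemma \ref{lem_pruning}(b), $(K,T)\models\CT^-+\INT$. Since $\kappa$ is regular, every function from a proper initial segment of $K$ into $K$ has bounded range. Hence $(K,T)\models\Coll$.

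Call a relation $R\subseteq K^m$ \emph{tame} if for every nonstandard $C\in K$ there is a function $F\colon K^m\to[0,C)$, definable in $(K,S)$, such that $R$ is a union of fibres of $F$. The set of fibres which make up $R$ may be arbitrary.

\emph{The set $T$ is tame.} Given $C$, choose a nonstandard $r\in M$ with $4^r<C$. Let $(\alpha_i)_{i<r}$ list the first $r$ formulae with at most $v$ free. It includes all the standard ones. By saturation, $M$ contains a coded sequence $(q_i)_{i<r}$ in which every $p_z$ occurs. For a sentence $\phi$, let $F(\phi)<4^r$ code the pair of sets
\[
\set{i<r}{\alpha_i(\num{\sh(\phi)})\in S},\qquad\set{i<r}{\phi\res q_i\in S}.
\]
On all other arguments, let $F$ take the value $4^r$. Suppose that $F(\phi)=F(\psi)$ for sentences $\phi,\psi$. Since $S$ evaluates standard formulae correctly, $\sh(\phi)$ and $\sh(\psi)$ have the same type $z$. Choose $i$ with $q_i=p_z$. Then
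\[
\phi\in T\iff\phi\res q_i\in S\iff\psi\res q_i\in S\iff\psi\in T.
\]

\emph{Every relation definable in $(K,T)$ is tame.} Atomic formulae define tame relations, by the above, and complements of tame relations are tame. Given a nonstandard $C$, choose a nonstandard $B$ with $B^2\leq 2^B\leq C$. For an intersection, we pair two functions with values below $B$. For a projection, suppose that $R(\bar{x},y)$ is a union of fibres of a function $F$ with values below $B$. Let $F'(\bar{x})<2^B$ be the code of
\[
\set{F(\bar{x},y)}{y\in K},
\]
which exists by induction in $(K,S)$. Then $\exists y\,R(\bar{x},y)$ is a union of fibres of $F'$.

We can now check the two remaining schemes. Both are trivial for standard $n$. If $n$ is nonstandard, then so is $w(n)$, and $\Part(w)$ follows from tameness with $C=w(n)$. Suppose that $(K,T)$ defines an injection from $[0,n\cdot w(n))$ into $[0,n)$. Its graph is a union of fibres of a function $F$, definable in $(K,S)$, with values below $w(n)-1$. Consider all those fibres of $F$ which are graphs of partial injections from $[0,n\cdot w(n))$ into $[0,n)$. They form a family definable in $(K,S)$. It has at most $w(n)-1$ members, each of size at most $n$, and their domains cover $[0,n\cdot w(n))$. This is impossible in a model of full induction.
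\end{proof}

The same construction tells us which models in a large class carry a compositional truth predicate. For countable nonstandard models, the criterion is recursive saturation \cite{kkl,lachlan}. Already for $\omega_1$-like models, recursive saturation is not sufficient \cite{smith}.

\begin{theorem} \label{th_models}
Let $M\models\PA$ be of any cardinality, and suppose that some nonstandard element of $M$ has only countably many predecessors. The following are equivalent:
\begin{itemize}
\item[(a)] $M$ has an inductive truth class;
\item[(b)] $M$ expands to a model of $\CT^-+\INT$;
\item[(c)] $M$ expands to a model of $\CT^-$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{th_partial}(b), we only need to show that (a) implies (b). Let $S$ be an inductive truth class of depth $d$. Choose a nonstandard $r$ such that $[0,2^r]$ is countable, and let $(\alpha_i)_{i<r}$ be as in the previous proof. Let $F(t)<2^r$ code the set $\set{i<r}{\alpha_i(\num{t})\in S}$. Then $F(t)$ determines $\tp(t)$. By induction in $(M,S)$, the set
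\[
R=\set{(F(x*y),F(x),F(y))}{x,y\in M}
\]
is coded. Consider the following $\Sigma^1_1$ sentence with the parameters $r,d,R$:
\begin{quote}
There is $Q\colon[0,2^r)\to[0,d)$ such that $Q(i)=Q(j)*Q(k)$ for all $(i,j,k)\in R$.
\end{quote}
It holds in a sufficiently saturated elementary extension of $(M,S)$. There we can use Lemma \ref{lem_types} to put $Q(F(t))=p_{\tp(t)}$, and let $Q$ be $0$ outside the range of $F$.

Let $(M_0,S_0)\preceq(M,S)$ be countable and contain $d$, $R$, and all elements of $[0,2^r]$. By Theorem \ref{th_partial}(a), $M_0$ is recursively saturated. By resplendence, a function $Q$ as above exists on $M_0$. Then $Q\circ F$ is a compression of $M$ below $d$, and Lemma \ref{lem_pruning}(b) applies.
\end{proof}

Wcisło \cite{coll} constructed $\omega_1$-like models of $\CT^-$ extending any given countable model of $\PA$, and asked about other cardinals. The next corollary answers this question.\footnote{In \cite{coll}, the question is worded for elementary \emph{end} extensions of an arbitrary countable model. For these, some saturation hypothesis is needed. By \cite{lachlan}, the extension is recursively saturated, so it has elements not definable without parameters below every nonstandard number. Thus it cannot be an elementary end extension of a nonstandard pointwise definable model.}

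\begin{corollary}
Let $\kappa$ be an uncountable cardinal. Every countable model of $\PA$ has a $\kappa$-like elementary extension which expands to a model of $\CT^-+\INT$. If the model is recursively saturated, we can take an end extension.
\end{corollary}
\begin{proof}
If necessary, pass to a countable recursively saturated elementary extension. Choose an inductive truth class in it, and apply Theorems \ref{th_classical}(c) and \ref{th_models}.
\end{proof}

\section{Homogeneous sets of linear size} \label{sec_strong}

We now consider $\Hom(m)$ for a standard constant $m\geq 2$. All these principles hold in $\CT_0$, where patterns are coded. For $m=2$ the converse is easy. Apply $\Hom(2)$ to the $2n$ sentences $\phi_i,\neg\phi_i$. The resulting set contains exactly one sentence from each pair, so the pattern of $(\phi_i)_{i<n}$ is coded. For larger $m$ the converse fails, but no arithmetical strength is lost.

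\begin{theorem} \label{th_strong}
For every $m\geq 2$, the theory $\CT^-+\Hom(m)$ proves the axioms of $\CT_0$ for $T^*$. Hence it has the same arithmetical consequences as $\CT_0$.
\end{theorem}

Let us say that a function $h$ \df{fails} at a pair $(x,y)$ if $h(x*y)\leq\max(h(x),h(y))$. A compression is bounded and fails nowhere. We will show that a bounded \emph{coded} function must fail on a fixed fraction of a suitable list of pairs. The following lemma is a variant of the existence of depth-robust graphs of bounded indegree, due to Schnitger \cite{schnitger}. We give a direct proof which can be carried out in $\PA$. It combines the minimax theorem with the usual energy increment argument.

\begin{lemma}[$\PA$] \label{lem_robust}
For every $c>0$, there is a nonempty sequence of pairs $(x_i,y_i)_{i<n}$ with the following property. Every coded function $h$ with values in $[0,c)$, defined on all the numbers $x_i$, $y_i$, $x_i*y_i$, fails at $(x_i,y_i)$ for at least $n/12$ indices $i$.
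\end{lemma}
\begin{proof}
All distributions below are finite and rational. The minimax theorem for finite rational matrices is provable in $\PA$.

Let $L=144c+1$ and $D=2^L$. Let $V_j$ be the set of numbers of height at most $j$. Consider the game in which one player picks a pair from $V_{D-1}^2$, the other picks $h\colon V_D\to[0,c)$, and the first wins if $h$ fails at the pair. If the first player has a mixed strategy which wins with probability at least $1/12$ against every $h$, we obtain the required sequence by clearing denominators. Otherwise, there is a random function $h$ which fails at each fixed pair with probability less than $1/12$. We show that this is impossible.

For distributions $\nu,\mu$ on $V_D$, put
\[
a(\nu,\mu)=\mathbb{E}\ \sgn(h(s)-h(t)),
\]
where $s$ has distribution $\nu$, $t$ has distribution $\mu$, and $h,s,t$ are independent. The form $a$ is bilinear, and $a(\mu,\mu)=0$.

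Let $\mu$ be a distribution on $V_j$, where $j<D$. Draw $x,y,t$ independently from $\mu$, and let $\nu$ be the distribution of $x*y$. By symmetry, $h(t)\leq\max(h(x),h(y))$ with probability at least $2/3$. So $h(x*y)>h(t)$ with probability at least $2/3-1/12=7/12$, and therefore $a(\nu,\mu)\geq 1/6$. By the minimax theorem again, there is a single distribution $\nu_{j+1}$ on $V_{j+1}$ such that $a(\nu_{j+1},\mu)\geq 1/6$ for all $\mu$ on $V_j$. Let $\nu_0$ be concentrated on $0$. Then
\[
a(\nu_j,\nu_i)\geq 1/6\qquad\textnormal{whenever }i<j<D.
\]

For a dyadic interval $I\subseteq[0,D)$, let $\nu_I$ be the average of the $\nu_i$ with $i\in I$. Let $q_I\in\mathbb{Q}^c$ be the vector whose $k$-th coordinate is $\nu_I(h^{-1}(k))$. This is a probability vector which depends on $h$. If $I^-$ and $I^+$ are the lower and the upper half of $I$, then
\[
\frac16\leq a(\nu_{I^+},\nu_{I^-})-a(\nu_{I^-},\nu_{I^-})\leq\mathbb{E}\,\|q_{I^+}-q_{I^-}\|_1.
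\]
By the Cauchy--Schwarz inequality, $\mathbb{E}\,\|q_{I^+}-q_{I^-}\|_2^2\geq 1/(36c)$. Since $q_I$ is the midpoint of $q_{I^-}$ and $q_{I^+}$,
\[
\frac{\|q_{I^-}\|_2^2+\|q_{I^+}\|_2^2}{2}=\|q_I\|_2^2+\frac{\|q_{I^+}-q_{I^-}\|_2^2}{4}.
\]
Let $e_l$ be the average of $\mathbb{E}\,\|q_I\|_2^2$ over the dyadic intervals of length $2^{L-l}$. We have shown that $e_{l+1}\geq e_l+1/(144c)$ for $l<L$. Hence $e_L>1$. But a probability vector has norm at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_strong}]
Let $(M,T)\models\CT^-+\Hom(m)$ and suppose that $(M,T^*)\not\models\CT_0$. By Proposition \ref{prop_extraction}, there is a compression $P$ below some $c$ such that all $P$-patterns are patterns of $T$. Apply Lemma \ref{lem_robust} to $c$ in $M$. List the numbers $x_i,y_i,x_i*y_i$, with repetitions, as $(t_k)_{k<3n}$.

Let $U$ be the coded set of all pairs $(k,A)$, where $k<3n$ and $A$ is a coded subset of $[0,c)$. Let
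\[
X=\set{(k,A)\in U}{P(t_k)\in A}.
\]
Once we number the elements of $U$, the set $X$ becomes a $P$-pattern, and so a pattern of $T$. By $\Hom(m)$, some coded subset of $U$ with at least $|U|/m$ elements is contained in $X$ or disjoint from it. We remove this subset and repeat the argument with the remaining sentences. After a standard number of steps, we have a coded set $E\subseteq U$ such that
\[
|U\setminus E|\leq|U|/100\qquad\textnormal{and}\qquad X\cap E\textnormal{ is coded.}
\]

Call $k$ \emph{decided} if $(k,A)\in E$ for more than half of the sets $A$. At most $6n/100$ indices are undecided. Two distinct numbers below $c$ are separated by exactly half of the sets $A$. Thus, for a decided $k$, the value $P(t_k)$ is the only $p<c$ such that
\[
p\in A\iff(k,A)\in X\cap E\qquad\textnormal{for all $A$ with }(k,A)\in E.
\]
This description is arithmetical. Hence there is a coded function $h\colon\set{t_k}{k<3n}\to[0,c)$ such that $h(t_k)=P(t_k)$ for every decided $k$.

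Since $P$ fails nowhere, $h$ can fail at $(x_i,y_i)$ only if one of the three corresponding indices is undecided. This happens for at most $6n/100<n/12$ indices $i$, contrary to the choice of the sequence.
\end{proof}

\begin{remark}
The proof shows that $X$ cannot be approximated from inside and outside by coded sets differing in at most $|U|/100$ elements. In other words, if $M$ violates an arithmetical consequence of $\CT_0$, such as the consistency of $\PA$, then \emph{every} compositional truth predicate on $M$ has a pattern which is not Loeb measurable.
\end{remark}

The passage from $T$ to $T^*$ in Theorem \ref{th_strong} cannot be avoided.

\begin{theorem} \label{th_strict}
$\CT^-+\Hom(3)$ does not prove $\DCout$. In particular, it is strictly weaker than $\CT_0$.
\end{theorem}
\begin{proof}
Let $(M,S)$ be a countable nonstandard model of $\CT_0$. We will construct an endomorphism $P$ which moves the shape of a long disjunction, but is coded on most of every coded sequence.

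For a coded set $A$, let $A^0=A$, and let $A^{j+1}$ consist of the elements of $A^j$ and their components. A \emph{condition} is a triple $(A,f,r)$, where $A$ is a coded set, $r$ is nonstandard, and $f\colon M\to M$ is a function definable in $M$ such that
\[
f(x*y)=f(x)*f(y)\qquad\textnormal{whenever }x*y\in A^r.
\]

\emph{Claim.} Given a condition $(A,f,r)$ and a nonempty coded sequence $(t_i)_{i<n}$, there is a condition $(A',f',s)$ such that $A\subseteq A'$, the function $f'$ agrees with $f$ on $A$, and $t_i\in A'$ for more than $2n/3$ indices $i$.

Choose a nonstandard $s$ with $s+3\cdot 2^{s+1}\leq r$. For $s<j\leq r$, let $D_j=A^j\setminus A^{j-1}$. There are at least $3\cdot 2^{s+1}$ such $j$, and the sets $D_j$ are pairwise disjoint. Each set $\{t_i\}^s$ has fewer than $2^{s+1}$ elements. Counting in $M$, we find $j$ such that $\{t_i\}^s$ meets $D_j$ for fewer than $n/3$ indices $i$. Let
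\[
A'=A\cup\set{t_i}{\{t_i\}^s\cap D_j=\emptyset}.
\]
Let $f'$ agree with $f$ on $A^j\cup\{0\}$, and define it on all other numbers by the recursion $f'(x*y)=f'(x)*f'(y)$. This equation also holds for $x*y\in A^{j-1}$, because then $x,y\in A^j$. So it holds for every $x*y\notin D_j$. As $(A')^s$ is disjoint from $D_j$, the claim follows.

Let $\delta_0$ be the sentence $0=S0$ and let $\delta_{k+1}=\delta_k\vee\delta_0$. Put $g_k=\sh(\delta_k)$, so that $g_0=0$ and $g_{k+1}=g_k*0$. Let $f_0(g_{k+1})=g_k$ for all $k$, and let $f_0$ be $0$ elsewhere. Then $f_0(g_k)=f_0(g_{k-1})*f_0(0)$ for $k\geq 2$. Hence, for a fixed nonstandard $c$, the triple $(\{g_c\},f_0,c-2)$ is a condition.

Starting with it, apply the claim successively to all nonempty coded sequences, in an enumeration of length $\omega$. We obtain conditions $(A_l,f_l,r_l)$ for $l<\omega$. Let $P$ be the union of the restrictions of $f_l$ to $A_l$. The sequences of length one ensure that $P$ is total. Any three numbers $x,y,x*y$ lie in some $A_l$, so $P$ is an endomorphism. Let $T=T_{P,S}$. By Lemma \ref{lem_pruning}(a), $(M,T)\models\CT^-$.

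Let $(\phi_i)_{i<n}$ be a nonempty coded sequence of sentences. For some $l$, the coded set $I=\set{i<n}{\sh(\phi_i)\in A_l}$ has more than $2n/3$ elements. For $i\in I$,
\[
\phi_i\in T\iff\phi_i\res f_l(\sh(\phi_i))\in S.
\]
Since $(M,S)\models\CT_0$, the right-hand side splits $I$ into two coded sets. One of them has at least $n/3$ elements. Thus $\Hom(3)$ holds.

Finally, $P(g_c)=g_{c-1}$. The sentence $\delta_c\res g_{c-1}$ arises from $\delta_c$ by replacing the subformula $\delta_1$ with $0=0$. It belongs to $S$, by $\DC$ in $(M,S)$. Hence $\delta_c\in T$, although none of its disjuncts is in $T$.
\end{proof}

We can now describe where the principles $\Hom(w)$ cross the boundary.

\begin{corollary}
Let $w$ be a gauge.
\begin{itemize}
\item If $w$ is unbounded, then $\CT^-+\Hom(w)$ is conservative over $\PA$.
\item If $w$ is a constant $m\geq 3$, then $\CT^-+\Hom(w)$ is a proper subtheory of $\CT_0$ with the same arithmetical consequences.
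\item If $w$ is the constant $2$, then $\CT^-+\Hom(w)$ is equivalent to $\CT_0$.
\end{itemize}
\end{corollary}

\section{The role of the assumptions} \label{sec_assumptions}

Theorem \ref{th_dichotomy} differs in three ways from the informal statement that every principle is conservative or equivalent to $\CT_0$. None of the differences can simply be removed.

First, the strong case only gives a definable predicate satisfying $\CT_0$. By Theorems \ref{th_strong} and \ref{th_strict}, the principle $\Hom(3)$ falls under this case without implying $\CT_0$. Adding true sentences does not help, since in Theorem \ref{th_strict} we may start with an elementary extension of the standard model.

Second, we work modulo true sentences of low complexity. The statement ``if $\PA$ is inconsistent, then $\SInd$ holds'' is a combinatorial principle, as the parameter $x$ can include a proof of contradiction. Over $\CT^-$, it is equivalent to the consistency of $\PA$. Its arithmetical consequences therefore lie strictly between those of $\PA$ and those of $\CT_0$.

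Third, combinatorial principles see the truth values of sentences, but not their syntax. Let $\rho$ be the sentence expressing uniform $\Sigma_2$-reflection for $\PA$. The arithmetical consequences of $\CT^-+T\rho+\Th_2$ are those of $\PA+\rho+\Th_2$. By the argument ending the proof of Theorem \ref{th_dichotomy}, $\PA+\Th_2$ does not prove $\rho$, and $\PA+\rho+\Th_2$ does not prove $\Sigma_3$-reflection. So the dichotomy fails for axioms which may mention particular sentences. We do not know whether it extends to all principles which, like the two halves of $\DC$, mention long Boolean combinations of arbitrary sentences.

By contrast, the choice of the compositional axioms, discussed at the end of \cite{clw}, does not affect Theorem \ref{th_dichotomy}. All truth predicates which we construct satisfy $\REG$, and the proof of Proposition \ref{prop_extraction} does not use $\REG$ for $T$. If $\REG$ is dropped and the quantifier clauses refer to all closed terms, it is enough to let $[\alpha]$ be the set of values of the closed terms $t$ such that $T\alpha(t)$. Lemma \ref{lem_closure} then holds with the same formula $\beta$, and the rest of the argument is unchanged.

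\section*{Appendix: a glossary of notation}

\begin{itemize}
\item $[\alpha]$ is the internal set defined by the formula $\alpha$.
\item $x*y$ is the Cantor code of the pair $(x,y)$, increased by one.
\item $\phi\res p$ is the formula $\phi$ pruned along the tree $p$.
\item $\Gamma(X)$ is the result of applying the compositional clauses once to $X$.
\item $\Comp(j,X)$ says that $X$ is compositional on the sentences of depth less than $j$.
\item $\dpt(\phi)$ is the depth of $\phi$, and $\sh(\phi)$ is its shape.
\item $\hgt(x)$ is the height of $x$, viewed as a binary tree.
\item $T_{P,S}$ is the set of sentences $\phi$ such that $\phi\res P(\sh(\phi))\in S$.
\item $T^*$ is the set of sentences belonging to an internal set which is compositional up to and including their depth.
\item $\Th_n$ is the set of true $\Pi_n$ sentences.
\item $\tp(t)$ is the arithmetical type of $t$ over the empty set.
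\end{itemize}

\end{document}
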